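\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bs}[1]{\{0,1\}^{#1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\NW}{\mathsf{NW}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\Recon}{\mathsf{Recon}}
\newcommand{\Learn}{\mathsf{Learn}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Search}{\mathsf{Search}}
\newcommand{\Start}{\mathsf{Start}}
\newcommand{\Next}{\mathsf{Next}}

\title{A Short Proof of the Polynomial-Time\\ Pseudodeterministic Construction of Primes}
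\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Lu, Oliveira, Ren and Santhanam \cite{CLORS23} proved that for every dense property in $\mathsf{P}$, such as primality, some randomized polynomial-time algorithm finds one fixed $n$-bit string with the property, with high probability, for infinitely many $n$. We give a short proof of their theorem in full. Beyond textbook facts, it relies only on Sudan's list-decoding algorithm for Reed--Solomon codes.

We keep their iterated win-win argument and replace the two technical components beneath it. Computations are described by circuits with subroutines, which removes the Goldwasser--Kalai--Rothblum construction and the analysis of circuit depth and uniformity. The hitting set generator applies the Nisan--Wigderson generator along curves, one variable at a time, which removes the Shaltiel--Umans generator, primitive roots, discrete logarithms and self-correction.
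\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

What does it take for two independent runs of an efficient algorithm to agree on a large prime? Sampling and testing finds an $n$-bit prime quickly, but the prime changes from run to run. A deterministic algorithm always agrees with itself, but the classical method of Lagarias and Odlyzko \cite{LO87} needs about $2^{n/2}$ steps. Gat and Goldwasser \cite{GG11} asked for a polynomial-time algorithm that is \emph{pseudodeterministic}: it may toss coins, as long as nearly all outcomes lead to the same prime.

Oliveira and Santhanam \cite{OS17} obtained such an algorithm in subexponential time for infinitely many $n$. Chen, Lu, Oliveira, Ren and Santhanam \cite{CLORS23} then reached polynomial time, again for infinitely many $n$. Their method, an iterated win-win argument, has since led to near-maximum circuit lower bounds \cite{CHR24,RW26}. The first of those bounds was greatly simplified by Li \cite{Li24}, but we know of no simplification of the theorem about primes. Its proof is long mainly because of the hitting set generator that drives the iteration. That generator combines the framework of Chen and Tell \cite{CT21} with a modified Shaltiel--Umans generator \cite{SU05}, and it has to be implemented uniformly enough to be applied to itself.

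\subsection{Our Results}

We give a short, self-contained proof of the main theorem of \cite{CLORS23}.

\begin{theorem}[Pseudodeterministic Constructions for Dense Properties \cite{CLORS23}]\label{thm:main}
Let $Q\subseteq\bs{*}$, write $Q_n=Q\cap\bs{n}$, and assume:
\begin{description}
\item[(Density.)] For some constant $\rho\ge1$, we have $|Q_n|\ge n^{-\rho}2^n$ for all $n\ge1$.
\item[(Easiness.)] Some deterministic polynomial-time algorithm $A_Q$ decides $Q$.
\end{description}
Then there are strings $x_n\in Q_n$ and a probabilistic polynomial-time algorithm $B$ with
\begin{enumerate}
\item $\Pr[B(1^n)\notin\{x_n,\bot\}]\le2^{-n}$ for all $n\ge1$, and
\item $\Pr[B(1^n)=x_n]\ge1-2^{-n}$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

Primality is in $\mathsf{P}$ \cite{AKS04}, and the $n$-bit primes have density at least $n^{-2}$ for all large $n$ by the Prime Number Theorem. Let $Q_n$ consist of the $n$-bit primes for these $n$, and of all strings at the finitely many other lengths. This gives the following.

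\begin{corollary}[Primes \cite{CLORS23}]
Some probabilistic polynomial-time algorithm has the property that, for infinitely many $n$, it maps $1^n$ to one fixed $n$-bit prime with probability at least $1-2^{-n}$.
\end{corollary}

The table compares the ingredients of the two proofs. Everything in its last column is proved below, except for Sudan's algorithm (Theorem~\ref{thm:sudan}), which both proofs use.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{2.7cm}p{6.9cm}p{5.3cm}}
\hline
Task & Proof in \cite{CLORS23} & This proof\\
\hline
Iterating the generator & Bounds on circuit size and depth, and on the space and description length of the machines that print the circuits & One linear recurrence and a polynomial bound on size\\
Arithmetization & The highly uniform circuits of \cite{GKR15,CT21}, arithmetized wiring predicates, sumcheck polynomials, field arithmetic in uniform $\mathsf{NC}^1$ & Substitution and degree reduction\\
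Learning a polynomial & Sudan's algorithm, the interleaved curves of \cite{SU05}, primitive roots, a cryptographic generator for discrete logarithms, self-correction & Sudan's algorithm, the Nisan--Wigderson argument, interpolation\\
\hline
\end{tabular}
\end{center}

\subsection{Proof Ideas}\label{sec:ideas}

\paragraph{The iterated win-win argument of \cite{CLORS23}.}
Suppose that a deterministic computation of length $T$ finds an element of $Q_n$. Encode it as a set of $\poly(T)$ strings of length $N=n^\beta$, in such a way that if the set misses $Q_N$, then the test $A_Q$ lets a randomized algorithm find the result of the computation in time $\poly(N)$. If the set does miss $Q_N$, we have a pseudodeterministic construction at length $n$. Otherwise, searching the set finds an element of $Q_N$ in time $\poly(T)$, and we repeat with this new computation. For large $\beta$ the lengths catch up with the running times, so at some point the search itself takes polynomial time.

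This plan makes three demands on the generator. It must be computable in the same model as the computations that it encodes. Its seed must have length $O(\log T)$ even when $N$ is far smaller than $T$. Finally, its reconstruction must be uniform. As in \cite{IW01,TV07,CT21}, the last demand is met by encoding the computation as a sequence of low-degree polynomials, each easy to evaluate given the earlier ones, and learning these in order from queries.

\paragraph{What is new, and what is borrowed.}
We meet the first demand by using hierarchically defined circuits \cite{LW92} and counting only the inputs of their subroutines. We arithmetize them with Shen's degree reduction \cite{She92}, much as Trevisan and Vadhan \cite{TV07} do for quantified formulas.

For the other two demands we construct a new generator. Its basic step is the Nisan--Wigderson generator \cite{NW94} applied to a list-decodable code, as in \cite{STV01,Tre01}. The advice needed to reconstruct the message is a compressed form of it, and can be compressed again. This idea is due to Impagliazzo, Shaltiel and Wigderson \cite{ISW06}, and it also underlies the condensers of Ta-Shma, Umans and Zuckerman \cite{TUZ07}. The closest earlier construction is that of Umans \cite{Uma09}, who showed that such a composition turns hard truth tables into optimal hitting set generators. In that nonuniform setting, the final advice is allowed to depend on the entire truth table. Here it must be obtained with few queries. We arrange the composition so that the advice at every level is a short list of \emph{values of the original polynomial}. The tools for doing so are familiar: a curve through many query points \cite{ALMSS98}, elimination of one variable per round \cite{LFKN92}, and selection from a list by a value at a random point \cite{STV01,SU05}.

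\subsection{Technical Overview}

\paragraph{Circuits with subroutines.}
A \emph{program} is a list of circuits, each of which may call earlier ones. Its \emph{arity} $s$ is the largest number of inputs of any of them. A program of polynomial size can be evaluated in time $2^{O(s)}\poly(n)$, so $s$ plays the role of $\log T$. Work done inside a circuit does not count towards the arity. Hence any polynomial-time oracle algorithm with a short input can be appended to a program, regardless of its depth or space. The search for an element of $Q$, the polynomials and the generator are all built from such algorithms.

\paragraph{Removing one coordinate at a time.}
Let $M$ be the output length of the generator, and let $D$ be a dense test that rejects all its outputs. With the help of $D$, the Nisan--Wigderson argument recovers a univariate polynomial from its values at $w=\poly(M)$ points, even when its degree exceeds $w$ by a polynomial factor. The points are chosen using only $O(\log M)$ random bits.

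Now suppose we want the value of a $k$-variate polynomial $P$ at $z$. Assume that this task has been reduced to evaluating $P$ at $w$ points, which agree with $z$ in coordinates $j,\dots,k$ and whose earlier coordinates do not depend on $z$. By interpolation, it is enough to know $P$ at the points obtained on replacing $z_j$ by each element of a fixed set. There are more of these points, but they no longer depend on $z_j$. Pass a curve through them. On the curve $P$ is univariate, so $w$ points again suffice. After $k$ rounds we reach $w$ points that do not depend on $z$ at all, and the learner queries $P$ there. The generator lists the Nisan--Wigderson outputs for every curve that can arise. There are only $M^{O(k)}$ such curves, and we will have $k\approx s/\log M$.

\paragraph{Further remarks.}
We have not optimized any exponent. As in \cite{CLORS23}, the canonical outputs may depend on the code of $A_Q$, and consecutive successful lengths may be exponentially far apart.

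\section{Preliminaries}

Logarithms are in base $2$, and $[m]=\{1,\dots,m\}$. Throughout, $M$ is a power of $2$ that exceeds a suitable absolute constant. We use Hoeffding's inequality: the average of $R$ independent bits exceeds its mean by $\delta$ or more with probability at most $e^{-2\delta^2R}$, and likewise for falling below it.

\subsection{Finite Fields}

Put
\[
b=\log M,\qquad \ell=60b,\qquad q=2^\ell=M^{60},\qquad \F=\F_q .
\]
We represent $\F$ as $\F_2[\theta]$ modulo the first irreducible polynomial of degree $\ell$, which exhaustive search finds in time $\poly(M)$. The element $\sum_{r<\ell}a_r\theta^r$ is identified with the string $(a_0,\dots,a_{\ell-1})$, and elements are ordered by the integers $\sum_r a_r2^r$. Let $H$ consist of the first $M$ elements and $E$ of the first $M^4$. Thus $H$ is the $\F_2$-span of $1,\theta,\dots,\theta^{b-1}$, and we identify it with $\bs{b}$.

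\subsection{Circuits with Subroutines}

\begin{definition}[Programs]
A \emph{program} is a list $\Pi=(C_1,\dots,C_m)$ of multi-output Boolean circuits, called \emph{procedures}. Each gate of $C_i$ is an input, a constant, a NAND of two gates, or a \emph{call}. A call names a procedure $C_j$ with $j<i$ and one output of $C_j$. It has one incoming wire for each input of $C_j$, and it evaluates to the named output on those inputs.

The \emph{size} $|\Pi|$ is the length of a description listing all gates, wires and outputs, with calls left unexpanded. The \emph{arity} of $\Pi$ is the largest number of inputs of a procedure. The program \emph{computes} the function computed by $C_m$. If $C_m$ has no inputs, then $\Pi$ is \emph{closed}, and $\val(\Pi)$ denotes its output string.
\end{definition}

Both the arity and the total number of gates are at most $|\Pi|$.

\begin{fact}\label{fact:table}
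If $\Pi$ is closed and has arity $s$, then $\val(\Pi)$ can be computed in time $\poly(2^s,|\Pi|)$.
\end{fact}
\begin{proof}
Compute the truth tables of the procedures in order, answering calls by table lookup.
\end{proof}

\begin{fact}\label{fact:append}
Suppose that a deterministic algorithm, given some fixed auxiliary data and oracle access to the procedures of $\Pi$, computes a function of $r$ input bits in time $\tau$. Then in time $\poly(r,\tau,|\Pi|)$ we can append to $\Pi$ one procedure with $r$ inputs that computes this function.
\end{fact}
\begin{proof}
Use the usual simulation of a machine by a circuit, with the auxiliary data hardwired. At each step, call every procedure on the contents of the query tape and select the answer requested, if there is one.
\end{proof}

\subsection{Hitting Set Generators}

\begin{definition}[Avoiding]
Let $G$ be a function with values in $\bs{M}$. A test $D\colon\bs{M}\to\{0,1\}$ \emph{avoids} $G$ if it accepts at least a $1/M$ fraction of $\bs{M}$ and rejects every output of $G$.
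\end{definition}

An oracle answers a query in one step. All time bounds for oracle algorithms hold whatever the answers are.

\section{Pseudodeterministic Constructions for Dense Properties}\label{sec:main}

We derive Theorem~\ref{thm:main} from the following generator, which takes the place of the improved Chen--Tell generator of \cite{CLORS23}. It is constructed in Section~\ref{sec:targeted}.

\begin{theorem}[A Targeted Hitting Set Generator for Programs]\label{thm:targeted}
There are an absolute constant $c\ge1$, a deterministic algorithm $\Gen$ and a probabilistic oracle algorithm $\Recon$ as follows. Let $\Pi$ be a closed program of size at most $M$ and arity $s$. On input $(\Pi,M)$, both algorithms run in time $M^c$, and:
\begin{description}
\item[(Generator.)] $\Gen(\Pi,M)$ is a program of arity at most $c(s+\log M)$. It computes a function $G_{\Pi,M}$ with values in $\bs{M}$.
\item[(Reconstruction.)] If $D$ avoids $G_{\Pi,M}$, then $\Recon^D(\Pi,M)=\val(\Pi)$ with probability at least $9/10$.
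\end{description}
\end{theorem}

We also need to search the outputs of a program without raising its arity.

\begin{lemma}[Search]\label{lem:search}
Let $\Gamma$ be a program computing $G\colon\bs{r}\to\bs{m}$, and let $n\le m$. In time $\poly(|\Gamma|)$ we can construct a closed program $\Search(\Gamma,n)$, of the same arity as $\Gamma$, whose value is an $n$-bit string. This string lies in $Q_n$ whenever some output of $G$ has its $n$-bit prefix in $Q_n$.
\end{lemma}
\begin{proof}
Using Fact~\ref{fact:append} and $A_Q$, append procedures $F_r,F_{r-1},\dots,F_0$, where $F_j$ has $j$ inputs and calls only the procedure before it. Let $F_r(x)$ be the $n$-bit prefix of $G(x)$, and for $j<r$ let
\[
F_j(x)=\begin{cases}F_{j+1}(x0)&\text{if }F_{j+1}(x0)\in Q,\\ F_{j+1}(x1)&\text{otherwise.}\end{cases}
\]
By downward induction on $j$, we have $F_j(x)\in Q$ whenever $F_r(xy)\in Q$ for some $y$. The case $j=0$ is the claim.
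\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rounding up, we may assume that $\rho$ is an integer. For a large power of two $n$ and a closed program $\Pi$ with $|\Pi|\le n$, define
\[
\Start(n)=\Search(\mathrm{Id}_n,n),\qquad \Next(\Pi,n)=\Search\bigl(\Gen(\Pi,n^\rho),n\bigr),
\]
where $\mathrm{Id}_n$ is the identity circuit on $n$ bits. The time to construct either program is bounded by a polynomial in $n$ that depends only on $c$, $\rho$ and $A_Q$. Fix an integer $\beta\ge2c$ such that $n^\beta$ bounds this time, and hence also the size of the two programs.

\paragraph{Chains of programs.}
Given a large power of two $n_0$, put $t=\log n_0$ and $n_{i+1}=n_i^\beta$. We call $n_0,\dots,n_t$ a \emph{chain}, and attach to it the programs
\[
\Pi_0=\Start(n_0),\qquad \Pi_{i+1}=\Next(\Pi_i,n_{i+1})\quad(0\le i<t).
\]
These are well defined, since by induction $|\Pi_i|\le n_i^\beta=n_{i+1}$. Constructing $\Pi_0,\dots,\Pi_i$ takes time $\poly(n_i)$.

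Let $s_i$ be the arity of $\Pi_i$. Then $s_0=n_0=2^t$ and $s_{i+1}\le c(s_i+\rho\log n_{i+1})$. As $\beta\ge2c$,
\[
\frac{s_{i+1}}{\log n_{i+1}}\le\frac12\cdot\frac{s_i}{\log n_i}+c\rho,
\qquad\text{and therefore}\qquad
\frac{s_t}{\log n_t}\le1+2c\rho .
\]
By Fact~\ref{fact:table}, $\val(\Pi_t)$ can be computed deterministically in time $\poly(n_t)$.

\paragraph{A basic algorithm.}
Start the first chain at a fixed large power of two, and start each later chain at the number $n_{t+1}$ of the previous one. This gives infinitely many disjoint chains. On input $1^n$, the algorithm $B_0$ steps through their lengths until it reaches or passes $n$. If $n$ is in no chain, it outputs $\bot$. If $n=n_i$, it constructs $\Pi_i$ and proceeds as follows.
\begin{itemize}
\item If $i=t$, it outputs $\val(\Pi_t)$.
\item If $i<t$, it outputs $\Recon^D(\Pi_i,M)$, where $M=n_{i+1}^\rho$ and $D$ accepts the $M$-bit strings whose $n_{i+1}$-bit prefix lies in $Q$.
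\end{itemize}
Since $M=n^{\beta\rho}$ and $A_Q$ evaluates $D$, this takes time $\poly(n)$.

We claim that every chain has a length $n_i$ at which $B_0$ outputs one fixed element of $Q_{n_i}$ with probability at least $9/10$. Since $Q_{n_0}$ is nonempty, $\val(\Pi_0)\in Q$. Let $i\le t$ be the largest index with $\val(\Pi_i)\in Q$. If $i=t$, the claim is immediate. Otherwise $\val(\Pi_{i+1})\notin Q$, so by Lemma~\ref{lem:search} the test $D$ rejects every output of $G_{\Pi_i,M}$. By density, $D$ accepts at least an $n_{i+1}^{-\rho}=1/M$ fraction of its inputs. Thus $D$ avoids $G_{\Pi_i,M}$, and $B_0(1^{n_i})=\val(\Pi_i)$ with probability at least $9/10$.

\paragraph{The algorithm $B$.}
A standard vote finishes the proof (compare \cite[Proposition~2]{OS17}). The algorithm $B$ runs $B_0(1^n)$ independently $20n$ times. If some element of $Q_n$ is returned at least $14n$ times, $B$ outputs it, and otherwise $B$ outputs $\bot$.

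Let $x_n$ be an element of $Q_n$ that $B_0(1^n)$ is most likely to output. Every other element of $Q_n$ has probability at most $1/2$, so it wins the vote with probability at most $e^{-1.6n}\le4^{-n}$. A union bound over $Q_n$ gives the first assertion. At the infinitely many lengths supplied by the claim, $x_n$ has probability at least $9/10$, so it fails to win with probability at most $e^{-1.6n}\le2^{-n}$. This gives the second.
\end{proof}

\section{A Generator with Uniform Learning Reconstruction}\label{sec:learning}

The next theorem takes the place of the modified Shaltiel--Umans generator of \cite{CLORS23}.

\begin{theorem}[A Generator for Low-Degree Polynomials]\label{thm:learning}
There are a deterministic oracle algorithm $\G$ and a probabilistic oracle algorithm $\Learn$ that take parameters $M$ and $k\in[M]$, run in time $\poly(M)$, and satisfy the following for every polynomial $P\colon\F^k\to\F$ of total degree less than $M^4$.
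\begin{description}
\item[(Generator.)] $\G^P$ maps seeds of $O(k\log M)$ bits to $\bs{M}$.
\item[(Reconstruction.)] If $D$ avoids $\G^P$, then with probability at least $1-2^{-M}$, $\Learn^P$ outputs an oracle circuit $K$ such that $K^D(z)=P(z)$ for all $z\in\F^k$.
\end{description}
\end{theorem}

\subsection{Technical Tools}

We will use the following averaging bound twice. If a random variable $X\le1$ has mean at least $1/2+\varepsilon$, where $\varepsilon>0$, then
\begin{equation}\label{eq:avg}
\Pr[X\ge1/2+\varepsilon/2]\ge\varepsilon .
\end{equation}
Indeed, if this probability is $p$, then the mean is at most $1/2+\varepsilon/2+p/2$.

\subsubsection{Error-Correcting Codes}

\begin{theorem}[Sudan \cite{Sud97}; see also \cite{STV01}]\label{thm:sudan}
Let $N,a,d$ be positive integers with $a^2>2dN$. Given a set of at most $N$ points of $\F\times\F$, at most $2N/a$ polynomials of degree at most $d$ pass through $a$ or more of the points. They can be listed in deterministic time $\poly(N,q)$.
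\end{theorem}

For $g\colon\F\to\F$, define $\bar g\colon\bs{2\ell}\to\{0,1\}$ by $\bar g(\alpha,r)=\langle g(\alpha),r\rangle$. Here $\alpha\in\F$, $r\in\bs{\ell}$, and the inner product is taken modulo $2$. Put $\eta=1/(2M^2)$. The following consequence of Sudan's theorem is standard.

\begin{corollary}\label{cor:list}
Given the truth table of $W\colon\bs{2\ell}\to\{0,1\}$, we can list in time $\poly(M)$ at most $16M^6$ polynomials of degree at most $M^{44}$, including every $g$ of degree at most $M^{44}$ for which $\Pr_x[W(x)=\bar g(x)]\ge1/2+\eta$.
\end{corollary}
\begin{proof}
By exhaustive search, collect the pairs $(\alpha,v)\in\F\times\F$ with $\Pr_r[W(\alpha,r)=\langle v,r\rangle]\ge1/2+\eta/2$. Such a $v$ indexes a Fourier coefficient of $(-1)^{W(\alpha,\cdot)}$ that is at least $\eta$. By Parseval's identity there are at most $N=q/\eta^2=4M^{64}$ pairs in all. By \eqref{eq:avg}, every $g$ as in the statement passes through at least $a=\eta q=M^{58}/2$ of them. Apply Theorem~\ref{thm:sudan} with $d=M^{44}$, noting that $a^2=M^{116}/4>8M^{108}=2dN$ and $2N/a=16M^6$.
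\end{proof}

\subsubsection{Combinatorial Designs}

\begin{lemma}[Designs \cite{NW94}]\label{lem:design}
In deterministic time $\poly(M)$ we can construct sets $I_1,\dots,I_M\subseteq[16\ell]$ of size $2\ell$, any two of which share at most $\ell/2$ elements.
\end{lemma}
\begin{proof}
Split $[16\ell]$ into $2\ell$ blocks of size $8$, and consider the $q^6$ sets that contain one element of each block. A random such set meets a fixed one in $\ell/4$ elements on average, and in more than $\ell/2$ elements with probability at most $e^{-\ell/16}<1/M$. So $M$ sets can be chosen greedily, by exhaustive search.
\end{proof}

\subsection{The Nisan--Wigderson Generator for Univariate Polynomials}

For $g\colon\F\to\F$ and $y\in\bs{16\ell}$, let
\[
\NW^g(y)=\bigl(\bar g(y|_{I_1}),\dots,\bar g(y|_{I_M})\bigr).
\]
The next lemma is the usual reconstruction argument for this generator. It recovers a polynomial of degree $M^{44}$ from $M^{36}$ of its values. What matters for us is that the \emph{positions} of these values depend on only $O(\log M)$ random bits, although the decoder tosses many more coins.

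\begin{lemma}[Decoding from Few Values]\label{lem:uni}
For each $\sigma\in\F^{33}$ there is a nonempty set $S_\sigma\subseteq\F$ of size at most $M^{36}$, computable from $\sigma$ in time $\poly(M)$, and there is a probabilistic $\poly(M)$-time oracle algorithm $\Dec$, such that the following holds. If $g$ is a univariate polynomial of degree at most $M^{44}$ and $D$ avoids $\NW^g$, then
\[
\Pr\bigl[\Dec^D(\sigma,g|_{S_\sigma})\ne g\bigr]\le\frac1{3M},
\]
where the probability is over a uniform $\sigma$ and the coins of $\Dec$.
\end{lemma}
\begin{proof}
\emph{Predictors.} For $i\in[M]$, $y\in\bs{16\ell}$ and $x\in\bs{2\ell}$, let $y^{i,x}$ be $y$ with $x$ written into the positions $I_i$. For $u\in\bs{M}$, define Yao's predictor \cite{Yao82}
\[
W_{i,y,u}(x)=u_i\oplus D\bigl(\bar g(y^{i,x}|_{I_1}),\dots,\bar g(y^{i,x}|_{I_{i-1}}),u_i,\dots,u_M\bigr).
\]
As $x$ varies, each string $y^{i,x}|_{I_j}$ with $j<i$ takes at most $2^{\ell/2}=M^{30}$ values. Let $S_{i,y}\subseteq\F$ be the set of first halves of all these strings. It has size at most $(M-1)M^{30}$ and depends only on $i$ and $y$. Given $i,y,u$ and the values of $g$ on $S_{i,y}$, we can compute the truth table of $W_{i,y,u}$ in time $\poly(M)$ using $D$.

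\emph{The decoder.} Identify $\bs{16\ell}$ with $\F^{16}$, and write $\sigma=(y',y'',\xi)\in\F^{16}\times\F^{16}\times\F$. For uniform $\sigma$, the $M^4$ points $y_a=y'+ay''$ with $a\in E$ are uniform and pairwise independent. Put
\[
S_\sigma=\{\xi\}\cup\bigcup_{i\in[M],\,a\in E}S_{i,y_a},
\]
so that $|S_\sigma|\le1+M^5(M-1)M^{30}\le M^{36}$. The decoder draws an independent uniform $u_a\in\bs{M}$ for each $a\in E$. It applies Corollary~\ref{cor:list} to each of the $M^5$ functions $W_{i,y_a,u_a}$, and obtains at most $16M^{11}$ candidates in all. It outputs the first candidate that takes the given value at $\xi$, or the zero polynomial if there is none.

\emph{The polynomial $g$ is likely to be a candidate.} For $0\le i\le M$, let $p_i$ be the probability that $D$ accepts the first $i$ bits of $\NW^g(y)$, for uniform $y$, followed by $M-i$ uniform bits. Since $D$ avoids $\NW^g$, we have $p_0\ge1/M$ and $p_M=0$. Fix $i$ with $p_{i-1}-p_i\ge M^{-2}=2\eta$.

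For uniform $y$ and $x$, the string $y^{i,x}$ is uniform, and the $i$-th bit of $\NW^g(y^{i,x})$ is $\bar g(x)$. So for uniform $u$, the test in the definition of $W_{i,y,u}(x)$ accepts with probability $p_{i-1}$ overall. It accepts with probability $p_i$ given $u_i=\bar g(x)$, and therefore with probability $2p_{i-1}-p_i$ given $u_i\ne\bar g(x)$. Hence
\[
\Pr_{y,u,x}[W_{i,y,u}(x)=\bar g(x)]=\tfrac12(1-p_i)+\tfrac12(2p_{i-1}-p_i)\ge\tfrac12+2\eta .
\]
Call $(y,u)$ \emph{good} if $\Pr_x[W_{i,y,u}(x)=\bar g(x)]\ge1/2+\eta$. By \eqref{eq:avg}, a uniform pair is good with probability at least $M^{-2}$. The number of $a\in E$ with $(y_a,u_a)$ good thus has mean $\mu\ge M^2$, and by pairwise independence its variance is at most $\mu$. By Chebyshev's inequality it is zero with probability at most $M^{-2}$. If it is nonzero, then $g$ is a candidate.

\emph{Wrong candidates are likely to be rejected.} The list of candidates does not depend on $\xi$, and a candidate other than $g$ agrees with $g$ at no more than $M^{44}$ points. So some wrong candidate agrees with $g$ at $\xi$ with probability at most $16M^{11}\cdot M^{44}/q=16M^{-5}$. The total error is at most $M^{-2}+16M^{-5}\le1/(3M)$.
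\end{proof}

\subsection{One Variable at a Time: Proof of Theorem~\ref{thm:learning}}

\begin{proof}[Proof of Theorem~\ref{thm:learning}]
Given $\vec\sigma=(\sigma_1,\dots,\sigma_k)\in(\F^{33})^k$, we define curves $\gamma_j\colon\F\to\F^j$ and sets $T_j\subseteq\F^j$ of size at most $M^{36}$. Let $T_0$ consist of the empty tuple. For $j=1,\dots,k$:
\begin{itemize}
\item List the $m\le M^{40}$ points of $T_{j-1}\times E$ in lexicographic order. Let $\gamma_j$ be the curve, of degree less than $m$ in each coordinate, that maps the first $m$ elements of $\F$ to these points.
\item Let $T_j=\gamma_j(S_{\sigma_j})$.
\end{itemize}
All of these can be computed from $\vec\sigma$ in time $\poly(M)$. For $z\in\F^k$, write $z_{>j}=(z_{j+1},\dots,z_k)$ and define the univariate polynomial
\[
g_{j,z}(\alpha)=P\bigl(\gamma_j(\alpha),z_{>j}\bigr).
\]
Its degree is at most $M^{40}\cdot M^4=M^{44}$. Like $\gamma_j$, it depends on $\vec\sigma$ only through $\sigma_1,\dots,\sigma_{j-1}$.

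\paragraph{The generator.}
Define
\[
\G^P(j,z,\vec\sigma,y)=\NW^{g_{j,z}}(y),
\]
reading an out-of-range $j$ as $1$. The seed has $b+k\ell+33k\ell+16\ell=O(k\log M)$ bits. An output can be computed in time $\poly(M)$ with $M$ queries to $P$. If $D$ avoids $\G^P$, then it avoids $\NW^{g_{j,z}}$ for every $j$, $z$ and $\vec\sigma$.

\paragraph{The reconstruction.}
Draw $\vec\sigma$ uniformly, draw independent coins $\omega_1,\dots,\omega_k$ for $k$ runs of $\Dec$, and query $P$ on $T_k$. Hardwire this data into an oracle circuit of size $\poly(M)$. On input $z$, the circuit performs rounds $j=k,k-1,\dots,1$. Round $j$ starts from the values of $P$ on $T_j\times\{z_{>j}\}$, which for $j=k$ are the hardwired ones, and has three steps.
\begin{enumerate}
\item The known values give $g_{j,z}$ on $S_{\sigma_j}$. Run $\Dec^D$ on them, with $\sigma_j$ and the coins $\omega_j$, to obtain $g_{j,z}$.
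\item Evaluate $g_{j,z}$ to obtain $P$ on $T_{j-1}\times E\times\{z_{>j}\}$. This is possible because $\gamma_j$ passes through $T_{j-1}\times E$.
\item For each $v\in T_{j-1}$, the polynomial $P(v,\cdot\,,z_{>j})$ has degree less than $|E|$ and is now known on $E$. Interpolate it and evaluate it at $z_j$. This gives $P$ on $T_{j-1}\times\{z_{>j-1}\}$.
\end{enumerate}
After round $1$ the circuit holds $P(z)$, and outputs it.

\paragraph{The error probability.}
Fix $z$, and suppose that $D$ avoids $\G^P$. Say that $j$ is \emph{bad} if $\Dec^D$, given $\sigma_j$, the coins $\omega_j$ and the \emph{true} values of $g_{j,z}$ on $S_{\sigma_j}$, does not return $g_{j,z}$. Conditioned on $\sigma_1,\dots,\sigma_{j-1}$, the polynomial $g_{j,z}$ is fixed and $(\sigma_j,\omega_j)$ is uniform. By Lemma~\ref{lem:uni}, $j$ is bad with probability at most $1/(3M)$. If no $j$ is bad, then by downward induction every round starts and ends with true values. So the circuit outputs $P(z)$ with probability at least $1-k/(3M)\ge2/3$.

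Finally, $\Learn$ builds $M^2$ such circuits independently, and outputs the circuit $K$ that returns their most frequent answer. By Hoeffding's inequality and a union bound over $z$, the probability that $K^D$ errs anywhere is at most
\[
q^k\,e^{-M^2/18}\le M^{60M}e^{-M^2/18}\le2^{-M}.\qedhere
\]
\end{proof}

\section{A Targeted Hitting Set Generator for Programs}\label{sec:targeted}

It remains to prove Theorem~\ref{thm:targeted}. We first turn a program into one whose procedures all compute low-degree polynomials, and then apply Theorem~\ref{thm:learning} to each of them.

\subsection{Polynomial Representation of a Program}

\begin{lemma}[Arithmetization]\label{lem:arith}
Let $k\in[M]$, and let $\Pi$ be a closed program of size at most $M$ and arity at most $kb$. In time $\poly(M)$ we can construct a program $\widehat\Pi$ with $L\le M(k+1)$ procedures such that:
\begin{description}
\item[(Low degree.)] The $i$-th procedure has $k\ell$ inputs and computes a polynomial $P_i\colon\F^k\to\F$ of total degree less than $M^4$.
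\item[(Output.)] Each bit of $\val(\Pi)$ equals $P_i(0,\dots,0)$ for an index $i$ that the construction supplies.
\end{description}
\end{lemma}
\begin{proof}
Each gate $v$ of $\Pi$ computes a Boolean function of the inputs of its own procedure. Adding dummy inputs at the end, we regard it as a function on $\bs{kb}=H^k$. Let $f_v\colon\F^k\to\F$ be its unique extension to a polynomial of degree less than $M$ in each variable. The total degree of $f_v$ is less than $M^2$. For $a\in H$, let $\delta_a$ be the univariate polynomial of degree less than $M$ that is $1$ at $a$ and $0$ on the rest of $H$.

Order the gates by procedure, and topologically within each procedure. For each gate $v$ in turn, we define polynomials $P_{v,0},\dots,P_{v,k}$, the last of which is $f_v$.

\emph{Substitution.} The polynomial $P_{v,0}$ depends on the type of $v$.
\begin{itemize}
\item If $v$ is a constant, then $P_{v,0}$ is that constant.
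\item If $v$ is the input that holds bit $r$ of coordinate $j$, then $P_{v,0}(z)=\sum_{a\in H}a_r\,\delta_a(z_j)$.
\item If $v$ is the NAND of $u$ and $u'$, then $P_{v,0}(z)=1-f_u(z)f_{u'}(z)$.
\item Suppose that $v$ calls the output gate $o$ of an earlier procedure, and that the gate $u(j,r)$ supplies bit $r$ of coordinate $j$ of the argument. Then
\[
P_{v,0}(z)=f_o\bigl(U_1(z),\dots,U_k(z)\bigr),\qquad\text{where}\quad U_j(z)=\sum_{r=0}^{b-1}\theta^r f_{u(j,r)}(z),
\]
and the terms for dummy inputs are omitted. For $z\in H^k$, the point $(U_1(z),\dots,U_k(z))$ is the element of $H^k$ that encodes the argument of the call.
\end{itemize}
In every case $P_{v,0}$ agrees with $f_v$ on $H^k$ and has total degree less than $M^2\cdot M^2=M^4$.

\emph{Degree reduction.} For $j=1,\dots,k$, let
\[
P_{v,j}(z)=\sum_{a\in H}\delta_a(z_j)\,P_{v,j-1}(z_1,\dots,z_{j-1},a,z_{j+1},\dots,z_k).
\]
This replaces each power of $z_j$ by its remainder modulo $\prod_{a\in H}(z_j-a)$. So it preserves the values on $H^k$ and brings the degree in $z_j$ below $M$, without raising the total degree or the degree in any other variable. By uniqueness of the extension, $P_{v,k}=f_v$.

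Each formula above evaluates its polynomial in time $\poly(M)$, with oracle access to polynomials defined before it. Fact~\ref{fact:append} turns it into a procedure with $k\ell$ inputs. Such a procedure refers to earlier ones only by name, so it has size $\poly(M)$. These procedures form $\widehat\Pi$. If $v$ is an output gate of the last procedure of $\Pi$, which has no inputs, then $P_{v,k}=f_v$ is the constant equal to the corresponding bit of $\val(\Pi)$.
\end{proof}

\subsection{The Generator and Its Reconstruction: Proof of Theorem~\ref{thm:targeted}}

\begin{proof}[Proof of Theorem~\ref{thm:targeted}]
Let $k=\lfloor s/b\rfloor+1$. Then $s\le kb\le s+\log M$, and $k\le M$ because $s\le M$. Let $\widehat\Pi$ and $P_1,\dots,P_L$ be given by Lemma~\ref{lem:arith}.

\paragraph{The generator.}
For $i\in[L]$ and a seed $w$ of the generator in Theorem~\ref{thm:learning}, define
\[
G_{\Pi,M}(i,w)=\G^{P_i}(w),
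\]
reading an out-of-range $i$ as $1$. This function has $O(k\log M)$ input bits, and it is computable in time $\poly(M)$ with oracle access to the procedures of $\widehat\Pi$. Using Fact~\ref{fact:append}, $\Gen$ appends it to $\widehat\Pi$ as one more procedure. This takes time $\poly(M)$, and the resulting program has arity $O(k\log M)=O(s+\log M)$.

\paragraph{The reconstruction.}
For $i=1,\dots,L$ in turn, $\Recon$ runs $\Learn$ with fresh coins to obtain a circuit $K_i$. It answers each query of $\Learn$ by evaluating the $i$-th procedure of $\widehat\Pi$ gate by gate, using $K_j^D$ for every call to a procedure $j<i$. At the end, it reads the bits of its output from the values $K_i^D(0,\dots,0)$, at the indices supplied by Lemma~\ref{lem:arith}.

The size of $K_i$ is at most the running time of $\Learn$. This is one fixed polynomial in $M$, however the queries are answered, so the circuits do not grow with $i$. Hence $\Recon$ runs in time $\poly(M)$.

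Suppose that $D$ avoids $G_{\Pi,M}$. Then it avoids every $\G^{P_i}$. If $K_j^D$ computes $P_j$ for all $j<i$, then the queries in stage $i$ are answered according to $P_i$, and so $K_i^D$ computes $P_i$ except with probability $2^{-M}$. Therefore all stages succeed, and the output is $\val(\Pi)$, with probability at least $1-L2^{-M}\ge9/10$.

All the polynomials and implied constants in these bounds are absolute, so a large enough $c$ covers them.
\end{proof}

\end{document}
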